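\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\Q{\mathbb Q}
\def\rd{\mathrm d}
\def\std{\mathrm{std}}
\def\ff{\mathfrak f}
\def\fg{\mathfrak g}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\APT}{APT}
\DeclareMathOperator{\Int}{int}

\title{Algebraic planar torsion from a partial cap}
\author{Claude}
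\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou proved that the concave boundary of a strong cobordism to $\partial(\Sigma\times\D)\#Y$ has finite algebraic planar torsion if the cobordism kills a rational homology class of the Liouville domain $\Sigma$, assuming $c_1^{\Q}(\Sigma)=0$ when $Y\neq\emptyset$. We give a short proof, which also removes the Chern class assumption. We cap off the convex boundary away from the connected sum, so that the only curves to be counted by hand are spheres of the form $\{x\}\times\CP^1$.
\end{abstract}

\maketitle

\section{Introduction}

One way to show that a contact manifold has no strong filling is to find a cobordism from it to a second contact manifold, whose fillings are so constrained that none of them can contain the cobordism. The model constraint is the Eliashberg--Floer--McDuff theorem on fillings of the standard sphere \cite{McD91}. It has analogues for the contact boundary of $\Sigma\times\D$, where $\Sigma$ is a Liouville domain and $\D\subset\C$ is the unit disk \cite{OV12,BGZ19,Zho23}, and for some connected sums with such boundaries \cite{BGMZ}.

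Symplectic field theory (SFT) \cite{EGH00} can record such an obstruction as a property of the concave boundary alone. Following the algebraic torsion of Latschev and Wendl \cite{LW11}, Moreno and Zhou \cite{MZa} defined the \emph{algebraic planar torsion} $\APT\in\N\cup\{\infty\}$. It is finite exactly when the unit of the rational SFT complex is a boundary, and then there is no strong filling. In \cite{Zho26}, Zhou obtains many known and many new examples with finite $\APT$ from the following class of cobordisms.

\begin{definition}\label{def:torsion}
Let $\Sigma$ be a Liouville domain of dimension $2n\ge2$ and let $Y$ be a closed contact manifold of dimension $2n+1$, possibly empty. A strong cobordism $(W,\omega)$ with convex boundary $\partial_+W=\partial(\Sigma\times\D)\#Y$ is a \emph{torsion cobordism} if the inclusion of the page $\Sigma\times\{1\}$ into $W$ kills a nonzero class $A\in H_k(\Sigma;\Q)$.
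\end{definition}

\begin{thmx}\label{thm:main}
The concave boundary of a torsion cobordism $W$ satisfies $\APT(\partial_-W)<\infty$.
\end{thmx}

With the additional hypothesis that $c_1^{\Q}(\Sigma)=0$ whenever $Y\ne\emptyset$, this is the main theorem of \cite{Zho26}. The proof there first finds holomorphic planes in the symplectization of $\partial(\Sigma\times\D)$, by comparing linearized contact homology with symplectic cohomology. It then carries them across the connected sum, using the Reeb dynamics of the handle, a holomorphic foliation, intersection theory for punctured curves and index estimates.

Our proof uses no Reeb orbit of $\partial_+W$. Away from the connected sum, we compactify $\hS\times\C$ to $\hS\times\CP^1$. This produces an open symplectic manifold $X\supset W$ with a holomorphic hypersurface $H$ at infinity. We move $A$ into $H$, fill it by a chain $N$ in $X$, and take a locally finite cycle $M$ in $H$ with $A\cdot M\neq0$. Now consider rational curves which meet $H$ once, at a point of $M$, and which also pass through $N$. After a small adjustment of $\partial N$, those passing through $\partial N$ are exactly the spheres $\{x\}\times\CP^1$ with $x\in A\cap M$. The rest of the boundary of the moduli space comes from breaking at the concave end, and it exhibits the number $A\cdot M$ as a boundary in the rational SFT complex. The one estimate needed is that these curves do not escape near the connected sum. It follows from the maximum principle and monotonicity (Lemma~\ref{lem:confine}).

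Capping off a convex boundary in order to work with spheres goes back to McDuff \cite{McD91}, and Geiges and Zehmisch \cite{GZ12} did so in the presence of a concave end. The use of $N$ as a constraint is due to Zhou \cite{ZhoA,Zho26}. We give a fuller account of what is borrowed in \S\ref{s:comparison}.

\begin{remark}
The invariant $\APT$ is defined by virtual counts. As in \cite{Zho26}, we take these from Pardon's construction \cite{Par19}, as adapted in \cite{MZa,MZb}. Our curves carry up to two constrained marked points, where those of \cite{Zho26} carry one. Proposition~\ref{prop:virtual} states what we use and explains why the constraints require no new analysis. No result of \cite{Zho26} is used.
\end{remark}

\subsection*{Organization of the paper}
The partial cap and the two constraints are built in \S\ref{s:geometry}. In \S\ref{s:SFT} we recall $\APT$ and set up the curve counts. Theorem~\ref{thm:main} is proved in \S\ref{s:torsion}, and \S\ref{s:comparison} contains the comparison with earlier work and two consequences.

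\section{Geometric constructions}\label{s:geometry}

Fix a torsion cobordism $(W,\omega)$ and a class $A$ as in Definition~\ref{def:torsion}. Write $Z=\partial(\Sigma\times\D)$ and $Y_-=\partial_-W$. Homology has rational coefficients.

\subsection{The connected sum}
Let $(\hS,\lambda)$ be the completion of $\Sigma$. After changing $\lambda$ by an exact form supported in a Darboux ball in $\Int\Sigma$, we may assume that $\lambda=\lambda_{\std}=\frac12\sum(x_l\rd y_l-y_l\rd x_l)$ near the center of the ball. By Gray stability, this changes the contact structure on $Z$ only by an isotopy. The Liouville flow extends the chart to an open embedding
\[
(\C^n,\lambda_{\std})\subset(\hS,\lambda).
\]
If $\Sigma$ is disconnected, we put the chart in the component to which $Y$ is attached. Let $w$ be the coordinate on this chart and $z$ the coordinate on the second factor of $\hS\times\C$. Set $B_r=\{|w|\le r\}\subset\hS$ and $\D_r=\{|z|\le r\}\subset\C$.

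The symplectization $\widehat Z$ is the open subset of $(\hS\times\C,\lambda+\lambda_{\std})$ swept out by the Liouville flow lines through $Z$. It contains every point with $z\neq0$. The cone
\[
C=\{(w,z)\mid 2|w|\le|z|,\ z\neq0\}\subset\widehat Z
\]
is a union of flow lines, and is the symplectization of a compact domain $U\subset Z$. A contact connected sum can be performed in any neighborhood of any point of the given component, and we perform it in $\Int U$. Thus the symplectization of $\partial_+W$ is obtained from $\widehat Z$ by replacing $C$ with the symplectization $C'$ of $U\#Y$. The cones $C$ and $C'$ agree near their boundaries. If $Y=\emptyset$, then $C'=C$.

Near $\partial C'$ we have the function $\rho=|w|^2+|z|^2$. Extend it to a symplectization coordinate on $C'$, so that the Liouville form of $C'$ is $\rho\alpha'$ for a contact form $\alpha'$ on $U\#Y$. Near $\partial C'$, the standard complex structure $J_{\std}$ is invariant under the Liouville flow, preserves the contact planes and satisfies $-\rd\rho\circ J_{\std}=4\rho\alpha'$. By extending it over the contact planes of $U\#Y$, we get a compatible almost complex structure $J'$ on $C'$ with the same properties. In particular, $\rho$ is $J'$-plurisubharmonic. This is all we need to know about $Y$.

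\subsection{The partial cap}
Fix an area form $\sigma$ on $\CP^1=\C\cup\{\infty\}$ which is standard on $\D_2$, and let $L$ be its total area. We use the monotonicity lemma \cite[Proposition 4.3.1]{Sik94} for the K\"ahler manifold $\C^n\times\CP^1$. It gives $c>0$ such that a nonconstant holomorphic curve which passes through the center of a ball of radius $\delta\le1$, and is proper in that ball, has area at least $c\delta^2$ there. Choose $R>2$ with $R^2\in\N$ and
\begin{equation}\label{eq:R}
\frac{c}{64}\sum_{l=4}^{R^2-1}\frac1l>L,\qquad\text{and put}\qquad\epsilon=\frac1{4R}.
\end{equation}
Enlarge $\Sigma$ inside $\hS$ by the Liouville flow, so that $B_R\subset\Int\Sigma$.

Let $W_-$ be the union of $W$ and its negative end $((0,1]_r\times Y_-,\rd(r\alpha))$. After adding a collar, we may assume that $\alpha$ is nondegenerate. The completion $\widehat W$ is the union of $W_-$ and the part of the symplectization of $\partial_+W$ lying above a section, which we identify with $\partial_+W$. Multiplying $\omega$ by a small constant moves this section down along the Liouville flow. We may therefore assume that
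\begin{equation}\label{eq:hole}
\partial_+W\cap C'\subset\{\rho<1\},\qquad \partial_+W\setminus\Int C'\subset\Int(\Sigma\times\D_\epsilon).
\end{equation}
The same inclusions then hold for everything below the section.

Let $X_1\subset\widehat W$ be obtained by deleting the points of $C'$ with $\rho\ge5$ and the points of $\widehat Z\setminus C$ with $|z|\ge2$. The two conditions agree on $\partial C$, so $X_1$ is open. Let
\[
X_2=(\hS\setminus B_1)\times(\CP^1\setminus\D_\epsilon),
\]
with the form $\rd\lambda+\sigma$. By \eqref{eq:hole}, both $X_1$ and $X_2$ contain $G=(\hS\setminus B_1)\times\{\epsilon<|z|<2\}$ as an open symplectic submanifold. Define
\[
(X,\omega)=X_1\cup_GX_2,\qquad H=(\hS\setminus B_1)\times\{\infty\}.
\]
A sequence in $G$ with a limit in $X_2\setminus G$ converges in $\widehat W$ to a deleted point, so $X$ is Hausdorff. The hypersurface $H$ is a closed subset of $X$, since it is closed in $X_2$ and disjoint from $X_1$.

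From now on $C'$ denotes the part of the cone lying in $X\setminus\Int W_-$. The \emph{product region} $X\setminus(W_-\cup C')$ is an open subset of $\hS\times\CP^1$. It contains $X_2$ and $(\hS\setminus\Int\Sigma)\times\CP^1$. Since $\sigma|_{\C}$ has a primitive which is standard on $\D_2$, the Liouville form of the positive end extends to a primitive of $\omega$ on $X\setminus(W_-\cup H)$.

Choose a compatible almost complex structure $J_\Sigma$ on $\hS$ which is standard on $B_R$ and cylindrical outside $\Sigma$. Fix an $\omega$-compatible $J$ on $X$ which equals $J_\Sigma\oplus J_{\std}$ on the product region, equals $J'$ on $C'$, and is cylindrical on the negative end. The first two conditions are consistent, because $C'$ meets the closure of the product region only over $B_1$.

\subsection{The constraints}
Let $F=\hS\setminus B_R$. We use Thom's theorem \cite{Tho54,CF64}: every rational homology class of a pair of manifolds has a nonzero multiple represented by a smooth map from a compact oriented manifold with boundary.

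\begin{lemma}\label{lem:constraints}
There are a compact oriented $(k+1)$-manifold $N$ with a smooth map $\nu:N\to X$, and an oriented $(2n-k)$-manifold $M$ without boundary with a proper smooth map $\beta:M\to\hS$, such that:
\begin{enumerate}
\item $\beta(M)\subset F$, and $\nu|_{\partial N}=(f,g)$ takes values in $F\times(\CP^1\setminus\D_\epsilon)\subset X_2$;
\item $f$ is transverse to $\beta$, and their intersection number $d$ is nonzero;
\item $g(y)=\infty$ if $f(y)\in\Sigma$, and $g(y)\neq\infty$ if $f(y)\in\beta(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Sigma$ has no closed component, $k<2n$. Hence $A$ comes from a class $A'\in H_k(F)$. The backward Liouville flow moves $A'\times\{1\}$ within $X_1$ to a class in $Z\setminus U\subset\partial_+W$, whose image in $H_k(Z)$ is the class $A$ of the page. Removing a ball from $Z$ does not change $H_k$, so this class vanishes in $W$. Therefore $A'\times\{\infty\}$ vanishes in $X$, and is the boundary of a class in $H_{k+1}(X,F\times\{\infty\})$. Represent a nonzero multiple of the latter by $\nu$. For the moment $g\equiv\infty$.

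Suppose $k>0$. By Lefschetz duality and Thom's theorem, some map from a compact oriented manifold with boundary to $(\Sigma,\partial\Sigma)$ has nonzero intersection number with $A$. Generically it misses the center of $B_R$, so it can be pushed off $B_R$. Adding a cylindrical end gives $\beta$. If $k=0$, the coefficients of $A$ sum to zero because $A$ dies in $W$. Then $A$ is nonzero on at least two components of $\hS$, and we let $M$ be one of these which does not contain $B_R$.

Perturb $f$ to be transverse to $\beta$. Every component of $F$ meets $\hS\setminus\Sigma$, so a compactly supported isotopy of $F$ moves the finitely many intersection points out of $\Sigma$. Apply it to both $f$ and $\beta$. Finally, push $g$ off $\infty$ at the points of $f^{-1}(\beta(M))$, by a small homotopy supported in $f^{-1}(\hS\setminus\Sigma)$. All these homotopies of $\nu|_{\partial N}$ extend over a collar of $\partial N$.
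\end{proof}

\section{Rational symplectic field theory}\label{s:SFT}

\subsection{Algebraic planar torsion}
We recall what is needed from \cite[\S\S2--3]{MZa}. Let $V$ be the $\Z/2$-graded $\Q$-vector space with a generator $q_\gamma$ for each good Reeb orbit of $(Y_-,\alpha)$. Let $SV$ be its graded symmetric algebra, and let $EV=\bigoplus_{l\ge1}S^l(SV)$, with the outer product written $\odot$. There are odd operations
\[
\widehat p^{\,m}:S^m(SV)\to SV,\qquad m\ge1.
\]
They count rigid connected rational curves in the symplectization of $Y_-$ with $m$ positive punctures, one attached to a letter of each of the $m$ input monomials. The differential $\widehat p$ on $EV$ applies $\widehat p^{\,m}$ to $m$ of the $\odot$-factors, summed over all $m$ and all choices of factors. In particular, for even $v\in SV$,
\begin{equation}\label{eq:coder}
\widehat p(v^{\odot l})=\sum_{m=1}^l\binom lm\,\widehat p^{\,m}(v^{\odot m})\odot v^{\odot(l-m)},
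\end{equation}
where the last factor is omitted for $m=l$.

The number $\APT(Y_-)$ is the least $l\ge0$ such that the unit $1\in SV$ is the boundary of an element of $\bigoplus_{m=1}^{l+1}S^m(SV)$, and it is $\infty$ if there is no such $l$. It does not depend on $\alpha$ or on the auxiliary choices \cite[Proposition 3.13]{MZa}. So our task is to show that $1\in\widehat p(EV)$.

\subsection{Moduli spaces and virtual counts}
We consider connected stable $J$-holomorphic buildings of genus zero without positive punctures \cite{BEHWZ}. Their top level lies in $X$, and any lower levels lie in the symplectization of $Y_-$. The \emph{area} of a building is the integral of $\omega$ over its top level, where $\omega=\rd(r\alpha)$ on the negative end. By Stokes' theorem, it is unchanged if $r\alpha$ is cut off to vanish near $r=0$. Thus the area, like the intersection number with $H$, depends only on the homology class relative to the negative end. Both are preserved by breaking and gluing.

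A \emph{type} is a triple $\tau=(a,i,j)$ with $a>0$ and $i,j\in\{0,1\}$. It is \emph{admissible} if $a<L$ or $\tau=(L,1,1)$. For a multiset $\Gamma$ of Reeb orbits, let $\Mbar_\tau(\Gamma)$ be the moduli space of buildings $u$ with negative asymptotics $\Gamma$, area $a$ and $u\cdot H=j$, equipped with:
\begin{itemize}
\item if $i=1$, a marked point $\zeta_1$ and a point $y\in N$ with $u(\zeta_1)=\nu(y)$;
\item if $j=1$, a marked point $\zeta_2$ and a point $b\in M$ with $u(\zeta_2)=(\beta(b),\infty)\in H$.
\end{itemize}
Let $\Mbar^\partial_\tau(\Gamma)$ be the subspace where $y\in\partial N$; it is empty if $i=0$. In Proposition~\ref{prop:compact} we will verify two properties.
\begin{enumerate}
\item[(C1)] The union of the spaces $\Mbar_\tau(\Gamma)$, over all $\Gamma$ and all admissible $\tau$, is compact. In particular, only finitely many of them are nonempty.
\item[(C2)] In a building of admissible type, every connected sub-building without positive punctures, with the marked points it carries, is again of admissible type.
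\end{enumerate}

Let $s,t$ be formal variables of parities $k+1$ and $k$, with $s^2=t^2=0$. Let $T$ be an even variable and write $T^\tau=s^it^jT^a$. As usual, $q^\Gamma$ is the product of the $q_\gamma$ for $\gamma\in\Gamma$, $\kappa_\Gamma$ is the product of the covering multiplicities, and $\mu_\Gamma$ is the number of permutations fixing an ordering of $\Gamma$.

\begin{proposition}\label{prop:virtual}
Assume \textup{(C1)} and \textup{(C2)}. For admissible $\tau$ and good $\Gamma$, there are rational counts $\#\Mbar_\tau(\Gamma)$ and $\#\Mbar_\tau^\partial(\Gamma)$ of the parts of virtual dimension zero, with the following properties.
\begin{enumerate}
\item An empty space has count zero. A space consisting of finitely many regular smooth curves without automorphisms has its usual signed count.
\item Put
\[
\ff=\sum_{\tau,\Gamma}\frac{\#\Mbar_\tau(\Gamma)}{\mu_\Gamma\kappa_\Gamma}\,T^\tau q^\Gamma,\qquad
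\fg=\sum_{m\ge1}\frac1{m!}\,\widehat p^{\,m}(\ff^{\odot m}).
\]
Then $\ff$ is even, and for admissible $\tau$ the coefficient of $T^\tau q^\Gamma$ in $\fg$ is $\pm\#\Mbar^\partial_\tau(\Gamma)/\mu_\Gamma\kappa_\Gamma$.
\end{enumerate}
\end{proposition}

For $i=j=0$, property (2) is the Maurer--Cartan equation of a strong cobordism \cite{MZb}.

\begin{proof}
We apply Pardon's construction \cite[\S\S3--5]{Par19}, in the form for rational curves given in \cite[\S3.6]{MZa} and \cite[Proposition 3.9]{MZb}. Its input is a system of compact moduli spaces, closed under passing to the pieces of a broken curve, with oriented implicit atlases compatible with breaking. By induction over the strata, it extends the counts defining $\widehat p$ to counts satisfying (1). Moreover, the counts of the codimension one strata of any space of virtual dimension one add up to zero.

The first part of the input is (C1) and (C2). The charts of the atlas are thickened moduli spaces built near a given building, so the shape of $X$ away from the curves plays no role. Free marked points only add coordinates on the domain. The constraints are imposed by a finite-dimensional construction. Using the flows of finitely many vector fields, extend $\nu$ to a map $N\times\R^e\to X$ which is a submersion in the second variable near $N\times\{0\}$. For a thickened moduli space $\mathcal M_I$, form the fiber product $\mathcal M_I\times_X(N\times\R^e)$ using evaluation at $\zeta_1$. Near $0\in\R^e$ this is locally the product of $\mathcal M_I$, $N$ and a Euclidean space; only continuity of the evaluation map is needed here. These oriented fiber products, with $\R^e$ added to the obstruction space, are the thickenings of the constrained problem. At a smooth curve where the constrained problem is already regular, no thickening is needed. The same applies to $\beta$, of which only a compact part is involved by (C1).

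Hence the only additional stratum of codimension one is $\Mbar^\partial_\tau(\Gamma)$. Each of the others consists of one curve in the symplectization with $m\ge1$ positive punctures, attached to $m$ connected curves in $X$. These are distinct because the genus is zero. Such configurations are counted by $\fg$: the factor $1/m!$ removes the ordering of the $m$ curves, and $s^2=t^2=0$ ensures that no marked point is used twice. Finally, by the index formula, the virtual dimension of $\Mbar_\tau(\Gamma)$ has the parity of $T^\tau q^\Gamma$, so $\ff$ is even.
\end{proof}

\section{From spheres to torsion}\label{s:torsion}

In this section, a \emph{curve} is a nonconstant $J$-holomorphic map to $X$ from a sphere with finitely many punctures, possibly none, which is asymptotic at each puncture to a Reeb orbit in the negative end. A curve has positive area, and the preimage of any closed set disjoint from the negative end is compact. A \emph{fiber} is a sphere $\{x\}\times\CP^1$ with $x\in\hS\setminus\Sigma$; it has area $L$.

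\subsection{Holomorphic curves in the cap}

\begin{lemma}\label{lem:fiber}
A curve that meets a fiber is a cover of that fiber. No curve is contained in $H$, so every intersection of a curve with $H$ counts positively.
\end{lemma}

\begin{proof}
The Liouville coordinate of $\hS\setminus\Sigma$ is plurisubharmonic on $(\hS\setminus\Sigma)\times\CP^1$. On a curve entering this region it attains a maximum. By the strong maximum principle, the curve is closed and lies in a level set. A curve contained in $H$ would also be closed. Since $\hS$ is exact, a closed curve in the product region projects to a point of $\hS$. Both claims follow, as $H$ is a $J$-holomorphic hypersurface.
\end{proof}

\subsection{Confinement near the connected sum}

\begin{lemma}\label{lem:confine}
There is a compact set $K\subset X$ with the following property. If a curve $u$ has area at most $L$, meets no fiber, and meets $H$ only in $F\times\{\infty\}$, then it lies in $W_-\cup K$.
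\end{lemma}

\begin{proof}
For $r\ge2$, let $Q_r$ be the closed set of points of $X\setminus\Int W_-$ which lie in $C'$ or over $B_r$. Define a continuous function $\psi:Q_R\to[0,\infty]$ by $\psi=\rho$ on $C'$, and elsewhere by
\[
\psi=\begin{cases}|w|^2+|z|^2&\text{if }|w|\le|z|,\\ 2|w||z|&\text{if }|w|\ge|z|.\end{cases}
\]
It is infinite only on $H$, so by hypothesis $\psi\circ u$ is finite.

The function $\psi\circ u$ is subharmonic on $u^{-1}(\Int Q_R)$. This is clear on $C'\cup\{|w|<|z|\}$, where $\psi=\rho$. Near any other point we have $\psi\ge2|zw|$, with equality at the point itself. The norm of the holomorphic map $(zw)\circ u$ to $\C^n$ satisfies the sub-mean value inequality at that point, and hence so does $\psi\circ u$.

The boundary of $Q_R$ is contained in $\{|w|=R\}\cup\partial_+W$. By \eqref{eq:hole} we have $\psi<1$ on $Q_R\cap\partial_+W$, since there $\psi\le2R\epsilon=\frac12$ outside $C'$.

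We claim that $\psi\le1$ at every point of $u$ in $Q_2$. Suppose instead that $u(\zeta)\in Q_2$ and $\psi(u(\zeta))>1$. Let $S$ be the component of $\zeta$ in the compact set $u^{-1}(\{\psi\ge1\})$. If $u(S)$ missed $\{|w|=R\}$, every maximum point of $\psi\circ u|_S$ would be interior to $S$. By the maximum principle, the set of these points would be open and closed in the domain of $u$. Then $u$ would be a closed curve in $X\setminus(W_-\cup H)$, which is impossible because $\omega$ is exact there.

So the connected set $u(S)$ runs from $Q_2$ to $\{|w|=R\}$. For each integer $l$ with $4\le l<R^2$, it contains a point $x_l$ with $|w|=\sqrt l$. Since $\psi(x_l)\ge1$, this point has $|z|\ge1/(2\sqrt l)$. Consider the closed ball of radius $1/(8\sqrt l)$ about $x_l$ in $\C^n\times\CP^1$. We have
\[
\sqrt{l+1}-\sqrt l>\frac1{4\sqrt l},\qquad \frac1{2\sqrt l}-\frac1{8\sqrt l}>\epsilon.
\]
Hence these balls are pairwise disjoint and lie in $(B_R\setminus B_1)\times(\CP^1\setminus\D_\epsilon)\subset X_2$, where $J$ is standard. By monotonicity and \eqref{eq:R}, the area of $u$ exceeds $L$. This contradiction proves the claim.

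Let $K$ be the union of $Q_2\cap\{\psi\le1\}$ and the part of $X\setminus(\Int W_-\cup C')$ lying over $\Sigma\setminus\Int B_2$. On the first set we have $\rho\le1$ in $C'$, and $|w|\le2$, $|z|\le1$ elsewhere. So it is a compact subset of the positive end of $\widehat W$, away from the deleted points. The second set is closed in $\Sigma\times\CP^1$. Thus $K$ is compact, and $u$ lies in $W_-\cup K$.
\end{proof}

\begin{proposition}\label{prop:compact}
A building of admissible type meets $H$ only at $u(\zeta_2)$, and not at all if $j=0$. Properties \textup{(C1)} and \textup{(C2)} hold.
\end{proposition}

\begin{proof}
Every constant component of the top level is joined through nodes to a nonconstant one. So if $j=1$, the point $u(\zeta_2)\in H$ lies on a curve of the building. By Lemma~\ref{lem:fiber} it accounts for the whole intersection number. If $j=0$, there is no intersection by the same lemma. This proves the first statement.

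It follows that a connected sub-building without positive punctures has intersection number one with $H$ if it carries $\zeta_2$, and zero otherwise. Either it contains the whole top level and has the original type, or its area is less than $L$. This is (C2).

Since $\beta(M)\subset F$, Lemma~\ref{lem:confine} applies to every curve of the building that meets no fiber. If some curve meets a fiber, it uses up the area $L$ by Lemma~\ref{lem:fiber}. It is then the only curve, the type is $(L,1,1)$, and the fiber meets the compact set $\nu(N)$. Hence the top levels of all buildings of admissible type lie in the union of $W_-$ and a fixed compact set.

By Stokes' theorem, the area bounds both the Hofer energy and the total period of the negative asymptotics, and hence the number of punctures. Since $N$ is compact and $\beta$ is proper, (C1) follows from the SFT compactness theorem \cite[Theorem 10.2]{BEHWZ}.
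\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:boundary}
For admissible $\tau$, the space $\Mbar^\partial_\tau(\Gamma)$ is empty unless $\tau=(L,1,1)$ and $\Gamma=\emptyset$. In that case its count is $\pm d$.
\end{proposition}

\begin{proof}
Take a building with $u(\zeta_1)=(f(y),g(y))$ and $y\in\partial N$. If $f(y)\in\Sigma$, Lemma~\ref{lem:constraints}(3) shows that $u(\zeta_1)$ lies in $H$ but not in $\beta(M)\times\{\infty\}$. This contradicts Proposition~\ref{prop:compact}. So $f(y)\notin\Sigma$.

By Lemma~\ref{lem:fiber} and the area bound, the only curve of the building is the simply covered fiber over $f(y)$. Thus $\tau=(L,1,1)$ and $\Gamma=\emptyset$, and the second constraint reads $f(y)=\beta(b)$. Then $g(y)\ne\infty$, so the two marked points have different images, and by stability there are no constant components. Conversely, every pair $(y,b)$ with $f(y)=\beta(b)$ has $f(y)\notin\Sigma$ and gives exactly one such marked fiber.

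Since $J$ is a product, the linearized operator along a fiber is the standard $\bar\partial$ on $\mathcal O^{n}\oplus\mathcal O(2)$, which is surjective. The nearby marked curves are parametrized by triples $(x,\zeta_1,\zeta_2)\in\hS\times\CP^1\times\CP^1$, with the complex orientation. The constraints are
\[
x=f(y),\quad\zeta_1=g(y),\qquad x=\beta(b),\quad\zeta_2=\infty.
\]
They are cut out transversely because $f$ is transverse to $\beta$. Up to an overall sign, each solution has the sign of the corresponding intersection of $f$ and $\beta$. Now apply Proposition~\ref{prop:virtual}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi=\sum_{l\ge1}\ff^{\odot l}/l!$. The element $\ff$ is a finite sum in which $T$ has only positive exponents. So the coefficient in $\Phi$ of each monomial $s^it^jT^a$ is a finite sum, that is, an element of $EV$. By \eqref{eq:coder},
\[
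\widehat p(\Phi)=\fg+\fg\odot\Phi.
\]
By Propositions~\ref{prop:virtual} and~\ref{prop:boundary}, no exponent of $T$ in $\fg$ is less than $L$, and the coefficient of $stT^L$ in $\fg$ is $\pm d\cdot1$. In particular, every exponent in $\fg\odot\Phi$ is greater than $L$. Hence the coefficient $x\in EV$ of $stT^L$ in $\Phi$ satisfies
\begin{equation}\label{eq:final}
\widehat p(x)=\pm d\cdot1.
\end{equation}
As $d\neq0$, the unit is a boundary, and $\APT(Y_-)<\infty$.
\end{proof}

\section{Comparisons and applications}\label{s:comparison}

\subsection{Earlier arguments}
McDuff's capping method \cite{McD91} was applied to product caps in \cite{OV12,BGZ19}. The geometric setting closest to ours is that of Geiges and Zehmisch \cite{GZ12}, who use spheres in such a cap to find Reeb orbits on the concave boundary. Spheres in a cap also give the filling obstruction of \cite[\S6]{MNW13}, and \cite[\S6.2]{Zho26} sketches a translation of that argument into rational SFT, with a path between two convex boundary components as the constraint. Connected sums were studied with holomorphic disks in \cite{GZ16,GNW16}, and with symplectic cohomology in \cite{BGMZ,ZhoA}.

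The idea of obtaining a primitive of the unit from curves through a chain bounding $A$ is Zhou's \cite{ZhoA,Zho26}. Our last step, extracting one coefficient of $\Phi$, is a form of the weight argument in the proof of \cite[Theorem 1.1]{MZb}.

What we add is the cap that leaves out the cone $C'$, the confinement Lemma~\ref{lem:confine}, and the placement of the constraints that makes Proposition~\ref{prop:boundary} explicit. Proposition~\ref{prop:boundary} replaces the curve counts of \cite[\S4.1]{Zho26}, and Lemma~\ref{lem:confine} replaces the analysis of the connected sum in \cite[\S4.2]{Zho26}. No moduli space is excluded by an index computation, which is why $c_1(\Sigma)$ does not appear. We do not treat the quantitative bounds of \cite{Zho26} or its torsion cobordisms of types II and III.

\subsection{Exact cobordisms and fillings}
Special cases of the following appear in \cite{Zho23,BGMZ,ZhoA,Zho26}.

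\begin{corollary}
Let $\Sigma$ and $Y$ be as in Definition~\ref{def:torsion}, with no condition on Chern classes.
\begin{enumerate}
\item The concave boundary of an exact torsion cobordism has vanishing contact homology.
\item For every strong filling $W$ of $\partial(\Sigma\times\D)\#Y$, the map $H_*(\Sigma;\Q)\to H_*(W;\Q)$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), the form $r\alpha$ extends to a primitive of $\omega$ on $X\setminus H$, so by Stokes' theorem every curve meets $H$. Hence $\ff$ is divisible by $t$, and $\Phi=\ff$. The element $x$ in \eqref{eq:final} then lies in $(SV,\widehat p^{\,1})$, which is the contact homology algebra.

In case (2), a nonzero class in the kernel would make $W$ a torsion cobordism with $Y_-=\emptyset$. Then $\widehat p=0$, contradicting \eqref{eq:final}.
\end{proof}

\begin{thebibliography}{BEHWZ03}

\bibitem[BEHWZ03]{BEHWZ}
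F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem[BGMZ]{BGMZ}
J.~Bowden, F.~Gironella, A.~Moreno and Z.~Zhou, \emph{Tight contact structures without symplectic fillings are everywhere}, arXiv:2211.03680.

\bibitem[BGZ19]{BGZ19}
K.~Barth, H.~Geiges and K.~Zehmisch, \emph{The diffeomorphism type of symplectic fillings}, J. Symplectic Geom. \textbf{17} (2019), 929--971.

\bibitem[CF64]{CF64}
P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[EGH00]{EGH00}
Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume, Part II (2000), 560--673.

\bibitem[GNW16]{GNW16}
P.~Ghiggini, K.~Niederkr\"uger and C.~Wendl, \emph{Subcritical contact surgeries and the topology of symplectic fillings}, J. \'Ec. polytech. Math. \textbf{3} (2016), 163--208.

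\bibitem[GZ12]{GZ12}
H.~Geiges and K.~Zehmisch, \emph{Symplectic cobordisms and the strong Weinstein conjecture}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 261--279.

\bibitem[GZ16]{GZ16}
H.~Geiges and K.~Zehmisch, \emph{The Weinstein conjecture for connected sums}, Int. Math. Res. Not. (2016), 325--342.

\bibitem[LW11]{LW11}
J.~Latschev and C.~Wendl, \emph{Algebraic torsion in contact manifolds}, with an appendix by M.~Hutchings, Geom. Funct. Anal. \textbf{21} (2011), 1144--1195.

\bibitem[McD91]{McD91}
D.~McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. \textbf{103} (1991), 651--671.

\bibitem[MNW13]{MNW13}
P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

\bibitem[MZa]{MZa}
A.~Moreno and Z.~Zhou, \emph{A landscape of contact manifolds via rational SFT}, arXiv:2012.04182.

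\bibitem[MZb]{MZb}
A.~Moreno and Z.~Zhou, \emph{RSFT functors for strong cobordisms and applications}, arXiv:2308.00370.

\bibitem[OV12]{OV12}
A.~Oancea and C.~Viterbo, \emph{On the topology of fillings of contact manifolds and applications}, Comment. Math. Helv. \textbf{87} (2012), 41--69.

\bibitem[Par19]{Par19}
J.~Pardon, \emph{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. \textbf{32} (2019), 825--919.

\bibitem[Sik94]{Sik94}
J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem[Tho54]{Tho54}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem[Zho]{ZhoA}
Z.~Zhou, \emph{Contact $(+1)$-surgeries and algebraic overtwistedness}, arXiv:2307.12635.

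\bibitem[Zho23]{Zho23}
Z.~Zhou, \emph{On fillings of $\partial(V\times\D)$}, Math. Ann. \textbf{385} (2023), 1493--1520.

\bibitem[Zho26]{Zho26}
Z.~Zhou, \emph{Algebraic planar torsion in contact manifolds}, arXiv:2603.06031.

\end{thebibliography}

\end{document}
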